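\documentclass[prd,floats,aps,nofootinbib,amssymb,11pt]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\fb}{\,{\rm fb}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\iab}{\,{\rm ab}^{-1}}

\begin{document}

\title{Interference below the $Z$ pole and the sign of $\kappa_W/\kappa_Z$ in the $e^-e^+\to\nu\bar\nu h$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a Higgs factory, $WW$ fusion interferes with Higgsstrahlung, and the large Higgsstrahlung rate correlates $\kappa_W$ with $\kappa_Z$ in the coupling fit. We show that the first effect provides a measurement of the relative sign of the two couplings. The tree-level sign tests made at the LHC, and those proposed in $W^+W^-h$ and vector-boson-fusion $Vh$ production, receive contributions from the charged scalars that accompany a negative sign. The $\nu\bar\nu h$ amplitude has no such contribution at tree level, for any scalar sector. At $\sqrt s=240$ GeV and missing mass below 80 GeV, the interference is $+57\%$ of the fusion rate, and reversing the sign lowers the cross section from 4.7 fb to 2.2 fb. With efficiency and background taken from a published simulation, the projected separation reaches $5\sigma$ with about $0.55\iab$, or 5\% of the FCC-ee Higgs run. The same cut reduces the loss of precision on $\kappa_W$ from floating $\kappa_Z$ from nearly a factor of two to 2\%. The sign also changes the rate by a factor of two in the $WW$ threshold run at 160 GeV, where no missing mass cut is needed.
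\end{abstract}

\maketitle

\section{Introduction}

The couplings of the 125 GeV Higgs boson to $W$ and $Z$ pairs tell us how the electroweak symmetry is broken. In the $\kappa$-framework they are written as
\begin{equation}
\mathcal L_{hVV}=\frac hv\left(2\kappa_Wm_W^2W^+_\mu W^{-\mu}+\kappa_Zm_Z^2Z_\mu Z^\mu\right),\qquad \lambda\equiv\frac{\kappa_W}{\kappa_Z}.
\label{eq:L}
\end{equation}
The Standard Model (SM) has $\lambda=1$, while scalars of higher isospin allow $\lambda<0$. The decay rates to $WW^*$ and $ZZ^*$ measure $|\lambda|$. The sign appears only through interference.

A circular Higgs factory will take most of its Higgs data near $\sqrt s=240\gev$. The FCC-ee plan has $10.8\iab$ there and $19.2\iab$ near 160 GeV \cite{lumi}. At these energies $\kappa_W$ enters Higgs production through $WW$ fusion, $e^-e^+\to\nu_e\bar\nu_eh$, which shares its final state with Higgsstrahlung followed by $Z\to\nu\bar\nu$.

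The interference of the two processes was studied for LEP2 \cite{Boos,KKZ}. Kilian, Kr\"amer and Zerwas \cite{KKZ} gave its energy and angular distribution and found it positive near the $Zh$ threshold. Zhang \cite{Zhang} identified two effects on the precision program. The quantum interference changes sign at the $Z$ pole and leaves a net $-4.1\%$ of the fusion rate at 250 GeV. The correlation with $\kappa_Z$ in a fit to the rate doubles the error on $\kappa_W$, to 2.8\%. Fits to the missing mass spectrum separate the two processes \cite{Durig,GuLi}, and the recent FCC-ee study \cite{FCC} includes the interference. These works aim at rates and at small deviations from the SM.

The sign has been pursued in other channels. The proposals include tree--loop interference in $h\to4\ell$ \cite{golden}, $e^-e^+\to W^+W^-h$ above its threshold of 286 GeV \cite{CHL}, and $Vh$ production by vector boson fusion at 1.5--3 TeV \cite{SW}. ATLAS and CMS have used $Wh$ production by vector boson fusion to exclude $\lambda\simeq-1$ within the $\kappa$-framework \cite{ATLAS,CMS}. However, a negative sign requires new states, at least one of them below about 620 GeV \cite{Das}. De Lima and Stolarski \cite{dLS} showed that the new charged scalars enter $VV\to Vh$ at tree level, so that these measurements do not entirely exclude it. The role of such scalars at lepton colliders is studied in Ref.~\cite{future}.

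In this paper we show that $\nu\bar\nu h$ production gives a sign test which is free of this contamination and which works in the runs already planned at 240 GeV and below. To our knowledge this use of the process is new. The coupling dependence of the crossed process $h\to\ell^-\ell^+\nu\bar\nu$ is discussed in Ref.~\cite{decay}. In Section~\ref{sec:int} we derive the amplitude for a general scalar sector, bound the interference from below, and discuss the event selection. Section~\ref{sec:dist} gives the missing mass distributions and their integrals. Section~\ref{sec:impact} gives the consequences for the Higgs couplings.

\section{The interference below the $Z$ pole}\label{sec:int}

\subsection{Analytic results}

Consider an $SU(2)_L\times U(1)_Y$ gauge theory with the SM fermions and any renormalizable scalar sector with $m_W=c_wm_Z$. Here $s_w$ and $c_w$ are the sine and cosine of the weak mixing angle. We neglect the Yukawa couplings of electrons and neutrinos and work in unitary gauge.

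A tree diagram for $e^-(p_1)e^+(p_2)\to\nu(k_1)\bar\nu(k_2)h$ has two fermion lines joined by exactly one chain of boson propagators. The Higgs boson cannot attach to a fermion line, so it attaches to the chain. There is no other external leg, so the chain consists of two propagators. Each of them ends on a fermion line and must therefore be a vector boson. The $hVV$ vertices come from the scalar kinetic terms. They involve no photon, and they have the form of Eq.~(\ref{eq:L}) with real coefficients.

It follows that \emph{the tree amplitude depends on the scalar sector only through $m_h$, $\kappa_W$ and $\kappa_Z$}, however light or strongly coupled the other scalars are. In $W^+W^-h$ and vector-boson-fusion $Vh$ production there is a third vector boson, and a charged scalar can propagate between an $H^\pm W^\mp Z$ vertex and an $H^\pm W^\mp h$ vertex.

Let $m^2=(k_1+k_2)^2$, and define
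\begin{gather}
y=\frac{m^2}{s},\qquad w=\frac{m_W^2}{s},\qquad x=1+y-\frac{m_h^2}{s},\qquad \beta=\sqrt{x^2-4y},\\
t_i=\frac{2p_i\cdot k_i}{s},\qquad u_1=\frac{2p_1\cdot k_2}{s},\qquad u_2=\frac{2p_2\cdot k_1}{s}.
\end{gather}
Both diagrams contribute to $e_L^-e_R^+\to\nu_e\bar\nu_eh$. After a Fierz rearrangement they share the factor $\mathcal J=\bar u_L(k_1)\gamma^\mu u_L(p_1)\,\bar v_L(p_2)\gamma_\mu v_L(k_2)$, with $|\mathcal J|^2=4s^2u_1u_2$. Their sum is
\begin{equation}
\mathcal M=\frac{4\mathcal J}{v^3}\left(\frac{\kappa_W}{\Delta}+\kappa_ZAR\right),
\label{eq:amp}
\end{equation}
where
\begin{equation}
\Delta=\Big(1+\frac{t_1}{w}\Big)\Big(1+\frac{t_2}{w}\Big),\qquad
A=\frac{(\frac12-s_w^2)\,m_Z^2}{s-m_Z^2},\qquad
R=\frac{m_Z^2}{m_Z^2-m^2-im_Z\Gamma_Z}.
\end{equation}
As a check of the relative sign, the SM bracket tends to $\frac12+s_w^2$ at zero momenta. This is the left-handed coupling in $\nu_ee$ scattering.

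The other neutrino flavors and the $e_R^-e_L^+$ initial state contribute only through Higgsstrahlung. For $e_R^-e_L^+$ the factor $u_1u_2$ is replaced by $t_1t_2$, which has the same angular average by $k_1\leftrightarrow k_2$. The phase space is $s\beta\,\ud y/(128\pi^3)$ times an average $\langle\cdots\rangle$ over the Higgs polar angle $\theta$ and over the neutrino direction in the rest frame of the pair. For unpolarized beams we obtain
\begin{equation}
\sigma=\kappa_W^2\sigma_W+\kappa_W\kappa_Z\sigma_I+\kappa_Z^2\sigma_Z,
\end{equation}
\begin{equation}
\frac{\ud}{\ud y}\left(\sigma_W,\ \sigma_I,\ \sigma_Z\right)=\frac{s^2\beta}{16\pi^3v^6}\left(U_2,\ \ 2A\,{\rm Re}R\;U_1,\ \ nA^2|R|^2U_0\right),
\label{eq:spec}
\end{equation}
with $U_j=\langle u_1u_2\Delta^{-j}\rangle$ and $n=3[1+s_w^4/(\frac12-s_w^2)^2]$. The coefficient of $\kappa_W\kappa_Z$ has the sign of $m_Z-m$ at every point of phase space. No cancellation can occur in a region with $m<m_Z$, whatever angular cuts are applied.

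We now bound its size. In the rest frame of the pair, let $z_i$ be the cosine of the angle between $k_i$ and $p_i$. Then
\begin{equation}
t_i=\frac{a_i}{2}(1-z_i),\qquad u_i=\frac{a_i}{2}(1+z_i),\qquad a_{1,2}=\frac{x\pm\beta\cos\theta}{2}.
\end{equation}
Put $\Pi=a_1a_2$. The $z_i$ are the projections of one unit vector on the axes $\hat p_1$ and $-\hat p_2$. From $2p_1\cdot p_2=s$, the cosine between these axes is $c=2y/\Pi-1$.

The average of $P_l(z_1)P_{l'}(z_2)$ over the unit vector is $\delta_{ll'}P_l(c)/(2l+1)$. Using $1-z^2=\frac23[1-P_2(z)]$, we find at fixed $\theta$
\begin{equation}
\overline{u_1u_2}=\frac{\Pi+y}{6},\qquad
\overline{u_1u_2(t_1+t_2)}=\frac{x\Pi}{12},\qquad
\overline{u_1u_2t_1t_2}=\frac{\Pi^2-y\Pi+y^2}{30}.
\end{equation}
The averages over $\cos\theta$ are $\langle\Pi\rangle=(x^2+2y)/6$ and $\langle\Pi^2\rangle=(x^4+2x^2y+6y^2)/30$. Hence
\begin{equation}
U_0=\frac{x^2+8y}{36},\qquad
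V\equiv\langle u_1u_2\Delta\rangle=U_0+\frac{x(x^2+2y)}{72w}+\frac{x^4-3x^2y+26y^2}{900w^2}.
\end{equation}
The Cauchy--Schwarz inequality gives $U_0^2\le U_1V$. Therefore, at every energy and for every $m<m_Z$,
\begin{equation}
\frac{\ud\sigma_I}{\ud y}\ \ge\ \frac{s^2\beta A\,{\rm Re}R}{8\pi^3v^6}\,\frac{U_0^2}{V}.
\label{eq:bound}
\end{equation}

For numerical values we take the inputs of Ref.~\cite{Zhang}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_Z$ [GeV] & $\Gamma_Z$ [GeV] & $\alpha^{-1}$ & $s_w^2$ & $m_h$ [GeV]\\
\hline
91.1876 & 2.4414 & 127.94 & 0.23124 & 125.09\\
\hline
\end{tabular}
\end{center}
The tree-level relations give $m_W=79.95\gev$, $v=245.35\gev$ and $n=5.221$. We call the region $m<m_c=80\gev$ the \emph{window}. At 240 GeV, Eq.~(\ref{eq:bound}) gives $\sigma_I>0.96\fb$ in the window. This is already more than twice the interference in the whole phase space.

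\subsection{Event selection}\label{sec:sel}

The signal is two $b$ jets with a mass near $m_h$, plus missing momentum. The branching ratio is $\mathcal B=0.581$. We need to know whether the $Z$ peak, or the negative interference above it, can migrate into the window.

Undetected particles cannot cause this. Initial-state photons, neutrinos from $b$ decays and particles outside the acceptance carry a total momentum $k$ in the forward light cone. The mass recoiling against the visible system then satisfies
\begin{equation}
m_{\rm miss}^2=(k_1+k_2+k)^2\ge m^2 .
\end{equation}
Such losses can only move events out of the window.

Detector resolution can move events in. Suppose that the acceptance $\epsilon(m)$ depends only on the true mass and does not increase with it above $m_c$. Then $[\epsilon(m)-\epsilon(m_Z)]\,\ud\sigma_I\ge0$ for all $m>m_c$, since both factors change sign at $m_Z$. Thus
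\begin{equation}
\int_{m>m_c}\epsilon(m)\,\ud\sigma_I\ \ge\ \epsilon(m_Z)\int_{m>m_c}\ud\sigma_I .
\end{equation}
At 240 GeV the last integral is $-0.81\fb$, against $+1.25\fb$ in the window (Section~\ref{sec:dist}). If the acceptance at the peak is 5\% of that in the window, migration removes at most about 3\% of the interference. The leakage of $\sigma_Z$ does not depend on the sign, and it can be calibrated with $Z\to\ell^-\ell^+$ events. It can be reduced by also cutting on the sharper recoil mass variable of Gu and Li \cite{GuLi}.

We have not simulated events. We take the efficiency and the non-Higgs background from the simulation of Ref.~\cite{GuLi}, for $5\iab$ at 240 GeV. Its yields can be recovered from its fit errors. In a Poisson fit of template normalizations, the inverse covariance matrix is
\begin{equation}
(C^{-1})_{ab}=\sum_i\frac{N_{ai}N_{bi}}{\sum_cN_{ci}},\qquad\text{so that}\qquad \sum_b(C^{-1})_{ab}=\sum_iN_{ai},
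\end{equation}
where $N_{ai}$ is the yield of process $a$ in bin $i$.

For the modified recoil mass, Table~2 of Ref.~\cite{GuLi} gives relative errors of 0.0071, 0.083 and 0.082 on Higgsstrahlung, fusion and background. The correlations of the pairs $(1,2)$, $(1,3)$ and $(2,3)$ are $0.098$, $-0.35$ and $-0.87$. The row sums give about 3500 fusion events and 4200 background events. The fit to the ordinary recoil mass in the same table gives the same yields within 4\%. Relative to the Born fusion cross section of $6.36\fb$ times $\mathcal B$, the efficiency $\epsilon$ and the selected background cross section $\sigma_B$ are
\begin{equation}
\epsilon\simeq0.19,\qquad \sigma_B\simeq0.85\fb .
\label{eq:bench}
\end{equation}

Both numbers refer to all missing masses. As a benchmark we place the \emph{entire} background in the window and use this efficiency for all three terms. Since undetected particles move some signal out of the window, we also give results for $\epsilon=0.10$.

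\section{Missing mass distributions}\label{sec:dist}

The average over the neutrino direction is known in closed form \cite{KKZ}. With $\eta_i=1+2w/a_i$ and $r=(\eta_1\eta_2-c)^2-(\eta_1^2-1)(\eta_2^2-1)$, the average of $\prod_i(1+z_i)/(\eta_i-z_i)$ is
\begin{equation}
K=1-\sum_{i=1,2}\frac{\eta_i+1}{2}\ln\frac{\eta_i+1}{\eta_i-1}
+\frac{(\eta_1+1)(\eta_2+1)}{2\sqrt r}\ln\frac{\eta_1\eta_2-c+\sqrt r}{\eta_1\eta_2-c-\sqrt r}.
\end{equation}
Since $\Delta=\Pi(\eta_1-z_1)(\eta_2-z_2)/(4w^2)$, we have
\begin{equation}
U_1=w^2\int_0^1K\,\ud\cos\theta,\qquad
U_2=4w^4\int_0^1\frac1\Pi\,\frac{\partial^2K}{\partial\eta_1\partial\eta_2}\,\ud\cos\theta ,
\label{eq:U}
\end{equation}
where the derivatives are taken at fixed $c$. At the endpoint $m=\sqrt s-m_h$ we have $z_1=z_2$, and with $\xi=\sqrt y/w$,
\begin{equation}
U_1=\frac{y}{\xi^3}\left[\xi(\xi+2)-2(1+\xi)\ln(1+\xi)\right],\qquad U_2=\frac{y}{3(1+\xi)}.
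\label{eq:end}
\end{equation}

The $Z$ pole and the square root at the endpoint are explicit in Eq.~(\ref{eq:spec}). The functions $U_1$ and $U_2$ are smooth, so a few points suffice and the integrals can be done by hand. Table~\ref{tab:U} lists the values we use.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc|cccc|ccc}
\hline\hline
$\sqrt s$ [GeV] & \multicolumn{4}{c|}{240} & \multicolumn{4}{c|}{250} & \multicolumn{3}{c}{160}\\
\hline
$m^2$ [GeV$^2$] & 0 & 3200 & 6400 & 13204 & 0 & 3200 & 6400 & 15603 & 0 & 609 & 1219\\
$10^3U_1$ & 2.545 & 8.126 & 13.94 & 27.09 & 2.386 & 7.127 & 12.06 & 27.35 & 2.257 & 6.731 & 11.26\\
$10^3U_2$ & 0.466 & 2.719 & 5.592 & 14.38 & 0.390 & 2.144 & 4.354 & 14.14 & 1.224 & 4.699 & 8.469\\
\hline
\end{tabular}
\caption{Eq.~(\ref{eq:U}) evaluated with the four-point Gauss--Legendre rule on $-1<\cos\theta<1$. The last column at each energy is the endpoint value, Eq.~(\ref{eq:end}).}
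\label{tab:U}
\end{table}

We interpolate these values by a polynomial in $m^2$ and keep $\beta$, $R$ and $U_0$ exact. To test the procedure we first integrate over all masses. At 240 and 250 GeV we find $\sigma_W=6.36$ and $7.95\fb$, and $\sigma_I=+0.44$ and $-0.32\fb$. The numerical integration of Ref.~\cite{Zhang} gives $6.36$ and $7.950\fb$, and $+0.444$ and $-0.327\fb$. All four agree within $0.01\fb$. Table~\ref{tab:xs} gives the results for the window.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\hline\hline
$\sqrt s$ [GeV] & \quad region\quad & \quad$\sigma_W$\quad & \quad$\sigma_I$\quad & \quad bound (\ref{eq:bound})\quad & \quad$\sigma_Z$\quad & \quad$\sigma_-/\sigma_+$\\
\hline
240 & all & 6.36 & $+0.44$ & & 48.3 & 0.98\\
250 & all & 7.95 & $-0.33$ & & 48.3 & 1.01\\
\hline
240 & $m<80\gev$ & 2.21 & $+1.25$ & 0.96 & 1.25 & 0.47\\
250 & $m<80\gev$ & 2.02 & $+1.16$ & 0.88 & 1.19 & 0.47\\
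160 & all & 0.117 & $+0.047$ & 0.045 & 0.026 & 0.50\\
\hline
\end{tabular}
\caption{Born cross sections in fb. Here $\sigma_\pm=\sigma_W+\sigma_Z\pm\sigma_I$ is the rate for $\lambda=\pm1$. In the first two rows $\sigma_W$ and $\sigma_I$ are from Ref.~\cite{Zhang}, and $\sigma_Z$ is 20\% of the on-shell $Zh$ cross section.}
\label{tab:xs}
\end{table}

The sign changes the inclusive rate by less than 2\%, but it changes the rate in the window by a factor of 2.1. At 240 GeV the window keeps 35\% of the fusion events and 2.6\% of the Higgsstrahlung events. At 160 GeV the whole spectrum lies below 35 GeV, and the Born cross section of $0.19\fb$ corresponds to about 3600 Higgs bosons in $19.2\iab$.

\section{Impact on the Higgs couplings}\label{sec:impact}

The $\nu\bar\nu b\bar b$ rate in any region is proportional to
\begin{equation}
\kappa_Z^2\,{\rm BR}(h\to b\bar b)\left(\sigma_Z+\lambda\sigma_I+\lambda^2\sigma_W\right).
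\end{equation}
The prefactor is measured in $Zh$ production with visible $Z$ decays, so no assumption on the Higgs width or on the $b$ Yukawa coupling is needed. A rate that agrees with the SM leaves two solutions,
\begin{equation}
\lambda=1\qquad\text{or}\qquad\lambda=-1-\sigma_I/\sigma_W .
\end{equation}
For the inclusive rate the second solution is $-1.07$ at 240 GeV and $-0.96$ at 250 GeV. For the window it is about $-1.57$ at both energies. The two rates together therefore have the single solution $\lambda=1$.

To quantify the test, we compare $\lambda=1$ with $\lambda=-1$ by counting events in the window. We assign independent uncertainties of $\delta=2\%$ to $|\lambda|$, to the prefactor and to the background. The first is the ultimate LHC precision quoted in Ref.~\cite{SW}. The second is well above the projected 0.24\% for $5\iab$ \cite{GuLi}. The third is an assumption. Using the larger of the variances under the two hypotheses, the separation for an integrated luminosity $L$ is
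\begin{equation}
\mathcal S=\frac{2\epsilon\mathcal B\sigma_I}
{\sqrt{(\epsilon\mathcal B\sigma_++\sigma_B)/L+\delta^2\left[\epsilon^2\mathcal B^2\left((2\sigma_W+\sigma_I)^2+\sigma_+^2\right)+\sigma_B^2\right]}} .
\end{equation}
With Table~\ref{tab:xs} this gives the following values.
\begin{center}
\begin{tabular}{ccccc}
\hline\hline
$\sqrt s$ [GeV] & \quad$\epsilon$\quad & \quad$\sigma_B$ [fb]\quad & \quad$L$ [ab$^{-1}$]\quad & \quad$\mathcal S$\\
\hline
240 & 0.19 & 0.85 & 0.55 & 5.0\\
240 & 0.19 & 0.85 & 10.8 & 10.6\\
240 & 0.10 & 0.85 & 10.8 & 6.7\\
250 & 0.19 & 0.85 & 1.0 & 6.0\\
160 & 0.19 & 0.02 & 19.2 & 6.2\\
\hline
\end{tabular}
\end{center}
For the benchmark of Eq.~(\ref{eq:bench}), about 5\% of the FCC-ee Higgs run gives $5\sigma$. The full run stays above $5\sigma$ with about half the efficiency. The last row is only an illustration, since we know of no background study at 160 GeV and have set the background about equal to the signal. The method of Ref.~\cite{SW} needs less luminosity, $14\fb^{-1}$ for a 95\% C.L. exclusion, but it requires a 1.5 TeV collider and neglects the charged scalars.

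We can also bound how large a correction to Eq.~(\ref{eq:amp}) would have to be to hide a negative sign. The square root of the cross section in the window is a norm on the amplitudes. Suppose that $\lambda=-1$, and that loops, contact terms or new vector bosons change the fusion and Higgsstrahlung amplitudes by at most a fraction $f$ in this norm. The changes may have any phase and any tensor structure. The triangle inequality gives $\sqrt\sigma\le\sqrt{\sigma_-}+f(\sqrt{\sigma_W}+\sqrt{\sigma_Z})$. Reproducing the SM rate at 240 GeV then requires
\begin{equation}
f\ \ge\ \frac{\sqrt{\sigma_+}-\sqrt{\sigma_-}}{\sqrt{\sigma_W}+\sqrt{\sigma_Z}}=0.26 .
\end{equation}
A Higgs boson recoiling against new invisible particles could fill the deficit in the window. However, $\lambda=-1$ also predicts an excess of $1.6\fb$ above 80 GeV, which no additional source of events can remove.

Next we turn to the second effect of Ref.~\cite{Zhang}, the correlation in the fit. As in that work, we count Higgs events with no other background and take $\kappa_Z$ from the visible $Z$ decays. Linearizing about the SM gives
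\begin{equation}
(\delta\kappa_W)^2=\frac{\sigma_+}{L\epsilon\mathcal B\,(2\sigma_W+\sigma_I)^2}
+\left(\frac{2\sigma_Z+\sigma_I}{2\sigma_W+\sigma_I}\right)^2(\delta\kappa_Z)^2 .
\end{equation}
At 250 GeV the ratio in the second term is 6.2 for the inclusive rate and 0.68 for the window. Take $L=5\iab$, $\delta\kappa_Z=0.4\%$ and the fusion efficiency $\epsilon=0.31$ of Ref.~\cite{Zhang}. The inclusive rate gives $\delta\kappa_W=1.6\%$ at fixed $\kappa_Z$ and $2.9\%$ with $\kappa_Z$ floating, close to the 1.4\% and 2.8\% found there. The window alone, with migration neglected, gives 1.34\% and 1.37\%. One cut thus halves the error and removes almost all of the penalty from $\kappa_Z$. We do not claim a better precision on $|\kappa_W|$ than the full shape fits of Refs.~\cite{GuLi,FCC}. What we add to those analyses is the sign.

The independence of the scalar sector and the bound (\ref{eq:bound}) are exact at tree level. The significances are projections from Born cross sections and from the detector benchmark of Section~\ref{sec:sel}. A measurement should include the known electroweak corrections \cite{Denner} and a simulation of the window. With that proviso, the 240 GeV run of a Higgs factory can settle the sign of $\kappa_W/\kappa_Z$ without knowing the masses or couplings of any charged scalars.

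\end{document}
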